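\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\vv}{\tilde{\mathsf v}}
\begin{document}

\title{Spectral sum rule for interacting fermions beyond the Tomonaga-Luttinger model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Tomonaga-Luttinger model a sum rule fixes the spectral weight that the interaction removes from the vicinity of the Fermi level. We prove such a rule for nonrelativistic fermions in one, two and three dimensions in the thermodynamic limit. The band is not linearized, no scattering process is discarded, and the coupling may be strong. Up to an explicit error, the hole weight above a frequency $\Omega$, averaged over a finite resolution, differs from its free value by $-v(0)/2$ times the free density of states at $\Omega$. Here $v(0)$ is the pair potential at zero distance. The two noncommuting limits known from the Tomonaga-Luttinger model are the end points of this formula. The proof covers positive-definite potentials with bounded Fourier transform, also at finite temperature, and a range of attractive potentials in one dimension.
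\end{abstract}
\maketitle

The suppression of the angle-integrated photoemission spectrum of the Tomonaga-Luttinger (TL) model \cite{Tom} obeys a sum rule found by Suzumura \cite{Suz}. Sch\"onhammer and Meden \cite{SM} extended it to potentials of general shape. For one branch with band cutoff $\Lambda$ their result is
\begin{equation}
\lim_{\Omega\to-\infty}\lim_{\Lambda\to-\infty}\int_\Omega^\mu d\omega
\Big[\rho_+^<(\omega)-\frac{1}{2\pi v_F}\Big]=-\frac{v_\parallel(0)}{4\pi v_F},
\label{old}
\end{equation}
where $v_\parallel(x)$ is the intrabranch potential for parallel spins. If the whole band is integrated over first, the interaction has no effect. Their argument needs the line shape to be independent of momentum far from $k_F$, which they obtain from the exact solution. Equation (\ref{old}) is reviewed in Ref.~\cite{Voit}, and related rules give the Coulomb offset of tunnel junctions \cite{IN,SCK}. All these results rest on a description by free bosons. Band curvature, which changes the line shapes, has been treated by expansions and effective theories \cite{BK,KPKG}. The rigorous work on dense Fermi gases in Refs.~\cite{HPR,BPSS,BLPS} concerns the ground state energy. We know of no proof of Eq.~(\ref{old}) beyond exactly solvable models.

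In the following we derive the sum rule for the full many-body Hamiltonian in $d=1,2,3$ dimensions. A bound on the second spectral moment replaces the shape independence. The price is that the cutoff $\Omega$ has to be averaged over a finite resolution. The main result, Eq.~(\ref{main}), is an inequality with explicit constants that holds at every depth below the Fermi level.

We consider fermions with $s$ spin states in a periodic box of volume $L^d$ and set $\hbar=1$:
\begin{equation}
\hat H=\sum_j\frac{\hat p_j^2}{2m}+\sum_{i<j}v_{\sigma_i\sigma_j}(x_i-x_j),\qquad
v_{\sigma\sigma'}(x)=L^{-d}\sum_q\tilde v_{\sigma\sigma'}(q)e^{iq\cdot x}.
\end{equation}
The $s\times s$ matrix $\vv(q)$ has diagonal entries $\tilde v_\parallel(q)$ and off-diagonal entries $\tilde v_\perp(q)$. We assume that it is real, even, locally Riemann integrable, and that $\|\vv(q)\|\le c(1+|q|)^{-d-2}$. Step and Gaussian potentials are allowed.

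We fix $k_F=mv_F$ and write $E_F=k_F^2/2m$, $\xi_k=k^2/2m-E_F$, and $n_k^0=1$ for $|k|\le k_F$, $n_k^0=0$ otherwise. The conserved number of particles of each spin is $N_\sigma=\sum_kn_k^0$. All states refer to this sector, and $n=N/L^d$ is the total density. We abbreviate $L^{-d}\sum_k$ by $\int_k$. From now on $q=0$ is omitted from sums over the momentum transfer $q$. The free density of states per spin is $\nu(\omega)=\int_k\delta(\omega-\xi_k)$. For $L\to\infty$ it becomes $\nu_0(1+\omega/E_F)^{d/2-1}$ for $\omega>-E_F$. The interaction enters through
\begin{equation}
u=\tfrac12\int_q\tilde v_\parallel,\quad
\bar u=\tfrac12\int_q|\tilde v_\parallel|,\quad
k_c=\frac{1}{2\bar u}\int_q|q|\,|\tilde v_\parallel|,\quad
\omega_c=v_Fk_c,\quad g=\nu_0\sup_q\|\vv(q)\| .
\end{equation}
For $L\to\infty$ we have $u\to v_\parallel(0)/2$.

With $\hat\rho_{q\sigma}=\sum_k\hat a^\dagger_{k\sigma}\hat a_{k+q,\sigma}$, regarded as a vector $\hat\rho_q$ in spin space, $\hat H$ differs from
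\begin{equation}
\hat H'=\hat K+\hat V,\qquad
\hat K=\sum_{k,\sigma}\xi_k(\hat n_{k\sigma}-n_k^0)\ge0,\qquad
\hat V=\frac{1}{2L^d}\sum_q\hat\rho_q^\dagger\,\vv(q)\,\hat\rho_q
\end{equation}
only by a function of the $N_\sigma$. For $L\to\infty$ this function shifts all addition and removal energies by
\begin{equation}
\mu_*=E_F+v_H-u,\qquad v_H=\frac ns\sum_{\sigma'}\tilde v_{\sigma\sigma'}(0).
\end{equation}
We use $\hat H'$, and thus measure frequencies from $\mu_*$. The relation of $\mu_*$ to the chemical potential is established at the end.

Let $\langle\dots\rangle$ denote a mixture of eigenstates $|\alpha\rangle$ of $\hat H'$ with energies $E_\alpha$ and probabilities $p_\alpha$. The spectral functions are
\begin{align}
\rho^<_\sigma(k,\omega)&=\sum_\alpha p_\alpha\langle\alpha|\hat a^\dagger_{k\sigma}\,\delta(\omega+\hat H'-E_\alpha)\,\hat a_{k\sigma}|\alpha\rangle,\nonumber\\
\rho^>_\sigma(k,\omega)&=\sum_\alpha p_\alpha\langle\alpha|\hat a_{k\sigma}\,\delta(\omega-\hat H'+E_\alpha)\,\hat a^\dagger_{k\sigma}|\alpha\rangle .
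\end{align}
They are nonnegative, with total weights $n_{k\sigma}$ and $1-n_{k\sigma}$. Their sum is called $\rho_\sigma(k,\omega)$, and $\rho^<(\omega)$ is the spin average of $\int_k\rho_\sigma^<(k,\omega)$. The quantity of interest is
\begin{equation}
A(\Omega)=\int_\Omega^\infty d\omega\,\big[\rho^<(\omega)-\nu(\omega)\Theta(-\omega)\big],
\end{equation}
with $\Theta(0)=1$. Since both spectra have the same total weight, $A(-\infty)=0$. This is the trivial form of the sum rule. We average the cutoff with a triangular resolution function,
\begin{equation}
A_\Delta(\Omega)=\int d\Omega'\,R(\Omega'-\Omega)A(\Omega'),\qquad
R(x)=\Delta^{-2}\max(\Delta-|x|,0),
\end{equation}
and define $\nu_\Delta(\Omega)$ from $\nu$ in the same way. Throughout, $W\equiv-\Omega>0$ and $0<\Delta\le W/2$.

We first calculate two moments of $\rho_\sigma(k,\omega)$. The first was used in Ref.~\cite{SM}, and the second is known for the electron gas \cite{VZN}. We need it in a form that can be bounded independently of the density. Fix $\sigma$, drop it from the notation, and put $\hat J_k=[\hat a_k,\hat V]$. From $[\hat a_k,\hat H']=\xi_k\hat a_k+\hat J_k$ we get
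\begin{align}
m_1(k)&\equiv\int d\omega\,(\omega-\xi_k)\rho(k,\omega)=\langle\{\hat J_k,\hat a_k^\dagger\}\rangle,\nonumber\\
m_2(k)&\equiv\int d\omega\,(\omega-\xi_k)^2\rho(k,\omega)=\langle\{\hat J_k,\hat J_k^\dagger\}\rangle .
\end{align}
At finite $L$ the operator $\hat V$ is bounded for each particle number, so $M\equiv\sup_km_2(k)$ is finite.

Let $\hat\phi_x=\int_qe^{iq\cdot x}\sum_{\sigma'}\tilde v_{\sigma\sigma'}(q)\hat\rho_{q\sigma'}$ be the fluctuating potential, and let $w_{xy}=\int_q\tilde v_\parallel(q)e^{iq\cdot(x-y)}$. The $\hat\phi_x$ commute with each other and have zero spatial mean. The field operators obey
\begin{equation}
\hat\psi_x\hat\phi_y=(\hat\phi_y+w_{xy})\hat\psi_x,\qquad
\hat J_x\equiv[\hat\psi_x,\hat V]=(\hat\phi_x+u)\hat\psi_x .
\end{equation}
Moving $\hat\psi^\dagger_y$ to the left and $\hat\psi_x$ to the right gives
\[
\hat J_x\hat J_y^\dagger=\delta(x-y)(\hat\phi_x+u)^2-\hat\psi_y^\dagger(\hat\phi_x+u+w_{xy})(\hat\phi_y+u+w_{xy})\hat\psi_x .
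\]
Adding $\hat J_y^\dagger\hat J_x$ cancels the part of the last term that is free of $w_{xy}$. Treating $\hat J_x\hat\psi_y^\dagger$ in the same way, we find
\begin{align}
\{\hat J_x,\hat\psi_y^\dagger\}&=\delta(x-y)(\hat\phi_x+u)-w_{xy}\hat\psi_y^\dagger\hat\psi_x,\nonumber\\
\{\hat J_x,\hat J_y^\dagger\}&=\delta(x-y)(\hat\phi_x+u)^2-w_{xy}\big(\hat\psi_y^\dagger\hat J_x+\hat J_y^\dagger\hat\psi_x\big)-w_{xy}^2\hat\psi_y^\dagger\hat\psi_x .
\end{align}
With $\Phi_\sigma=L^{-d}\int dx\,\langle\hat\phi_x^2\rangle$, the Fourier transforms read
\begin{align}
m_1(k)&=-u+\int_q\tilde v_\parallel(q)(1-n_{k+q}),\label{m1}\\
m_2(k)&=\Phi_\sigma+u^2-2\int_q\tilde v_\parallel(q)\,{\rm Re}\langle\hat a^\dagger_{k+q}\hat J_{k+q}\rangle
-\int_q\int_{q'}\tilde v_\parallel(q)\tilde v_\parallel(q')\,n_{k+q+q'} .\label{m2}
\end{align}
The two-particle correlation in Eq.~(\ref{m2}) is unknown, but the Schwarz inequality gives $|\langle\hat a_p^\dagger\hat J_p\rangle|\le\sqrt M$. The equation therefore closes into $M\le\Phi_\sigma+5\bar u^2+4\bar u\sqrt M$. Using $4\bar u\sqrt M\le M/2+8\bar u^2$ we obtain
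\begin{equation}
m_2(k)\le M\le2\Phi_\sigma+26\bar u^2\qquad\text{for all }k .
\label{M}
\end{equation}

In order to calculate $A_\Delta$ we introduce the smoothed step $\varphi(\omega)=\int_\omega^\infty d\Omega'R(\Omega'-\Omega)$. It equals one below $\Omega-\Delta$ and zero above $\Omega+\Delta\le-W/2$. Because $A(-\infty)=0$, $A_\Delta$ is the spin average of
\begin{equation}
-\int_kD_k,\qquad D_k=\int d\omega\,\varphi(\omega)\rho^<(k,\omega)-\varphi(\xi_k).
\end{equation}
We expand $\varphi$ to first order, as is done in proofs of Szeg\H o-type trace formulas \cite{LS}. The remainder satisfies
\begin{equation}
\big|\varphi(\omega)-\varphi(\xi)+R(\xi-\Omega)(\omega-\xi)\big|\le\frac{(\omega-\xi)^2}{(\xi-\Omega)^2+\Delta^2}.
\label{taylor}
\end{equation}
To check this put $x=|\xi-\Omega|$ and $y=|\omega-\xi|$. For $x\le\Delta$ the claim follows from $|\varphi''|\le\Delta^{-2}$. For $x>\Delta$ the left side vanishes if $y\le x-\Delta$, and otherwise it is at most $\min[1,(y-x+\Delta)^2/2\Delta^2]$. The ratio of this bound to $y^2$ is largest at $y=x+(\sqrt2-1)\Delta$. There the bound equals one and $y^2\ge x^2+\Delta^2$.

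We now split the momenta into two groups. For $\xi_k\le-W/2$ we replace $\rho^<$ by $\rho$, which changes $D_k$ by at most $1-n_k$. For $\xi_k>-W/2$ we use $0\le\rho^<\le\rho$ and $\varphi(\xi_k)=R(\xi_k-\Omega)=0$. In both cases Eq.~(\ref{taylor}) gives
\begin{equation}
\big|D_k+R(\xi_k-\Omega)m_1(k)\big|\le\frac{M}{(\xi_k-\Omega)^2+\Delta^2}+(1-n_k)\,\Theta(-W/2-\xi_k).
\label{Dk}
\end{equation}
Holes deep in the Fermi sea cost kinetic energy. With $\mathcal K_\sigma=\int_k|\xi_k|\,|n_k-n_k^0|$ we have, for every $E>0$,
\begin{equation}
\int_k(1-n_k)\,\Theta(-E-\xi_k)\le\mathcal K_\sigma/E .
\label{holes}
\end{equation}
The momentum sum of the right side of Eq.~(\ref{Dk}) is thus at most $MI+2\mathcal K_\sigma/W$, where
\begin{equation}
I=\int_k\frac{1}{(\xi_k-\Omega)^2+\Delta^2}.
\end{equation}

By Eq.~(\ref{m1}), the sum $\int_kR(\xi_k-\Omega)m_1(k)$ equals $-u\nu_\Delta(\Omega)$ plus
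\[
\int_k\int_qR(\xi_k-\Omega)\,\tilde v_\parallel(q)\,(1-n_{k+q}).
\]
The terms with $\xi_{k+q}\le-W/4$ contribute at most $8\bar u\mathcal K_\sigma/(W\Delta)$ in modulus, by $R\le1/\Delta$ and Eq.~(\ref{holes}). In the other terms $\xi_k\le-W/2$ and $\xi_{k+q}>-W/4$. This requires $|q|\ge W/4v_F$, because the velocity inside the Fermi sea does not exceed $v_F$. By the definition of $k_c$ these terms contribute at most $8\bar u\omega_c\nu_\Delta/W$. Since $R(x)\le\Delta/(x^2+\Delta^2)$, we have $\nu_\Delta\le\Delta I$, so this is at most $4\bar u\omega_cI$. Writing $\Phi$ and $\mathcal K$ for the spin averages, we arrive at
\begin{equation}
\big|A_\Delta(\Omega)+u\nu_\Delta(\Omega)\big|\le\big(2\Phi+26\bar u^2+4\bar u\omega_c\big)I+\frac{2\mathcal K}{W}\Big(1+\frac{4\bar u}{\Delta}\Big).
\label{general}
\end{equation}
This inequality holds for every $L$, every stationary state and either sign of the potential.

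It remains to bound $\Phi$ and $\mathcal K$. For the ground state we compare with the free Fermi sea, as in the a priori estimates of Refs.~\cite{HPR,BPSS}. With $\mathcal V=\langle\hat V\rangle/sL^d$ the variational principle gives
\[
\mathcal K+\mathcal V\le\tfrac12\int_q\tilde v_\parallel(q)\int_kn_k^0(1-n^0_{k+q}).
\]
The part of the Fermi ball not covered by its translate by $q$ has a volume of at most $|q|$ times the cross section of the ball. The ratio of cross section to surface is $1/2$, $1/\pi$ and $1/4$ for $d=1,2,3$. For $L\to\infty$ the $k$ sum is therefore at most $\nu_0v_F|q|/2$, and
\begin{equation}
\mathcal K+\mathcal V\le\tfrac12\nu_0\bar u\omega_c .
\label{energy}
\end{equation}
Here and below, bounds for $L\to\infty$ refer to the upper limit of the left side, so no convergence of the states is assumed.

Suppose now that $\vv(q)\ge0$ as a matrix. Then $\bar u=u$ and $\mathcal V\ge0$, and $\vv^2\le(g/\nu_0)\vv$ implies $\Phi\le2g\mathcal V/\nu_0$. Hence
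\begin{equation}
\mathcal K\le\tfrac12\nu_0u\omega_c,\qquad\Phi\le gu\omega_c .
\label{apriori}
\end{equation}
For $L\to\infty$ the sum $I$ becomes a Poisson integral of $\nu$. With $z=1+(\Omega+i\Delta)/E_F$ it equals $(\pi\nu_0/\Delta)\,{\rm Re}\,z^{d/2-1}$ for $d=1,3$, and it is at most $\pi\nu_0/\Delta$ for $d=2$. For every ground state in the thermodynamic limit we therefore have the sum rule
\begin{equation}
\Big|A_\Delta(\Omega)+\frac{v_\parallel(0)}{2}\,\nu_\Delta(\Omega)\Big|
\le u\nu_0\left[\pi|z|^{d/2-1}\,\frac{(2g+4)\omega_c+26u}{\Delta}+\frac{\omega_c}{W}\Big(1+\frac{4u}{\Delta}\Big)\right].
\label{main}
\end{equation}
No condition on the density or on the coupling $g$ has been used. For $W<E_F$ not close to the band bottom, the error is small compared with $u\nu_\Delta$ as soon as
\begin{equation}
\Delta\gg(1+g)\omega_c+u .
\label{window}
\end{equation}
There is room for such a $\Delta$ at any fixed $g$ if the range of the potential is large compared with the particle spacing. This is Tomonaga's high-density regime.

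To compare with Ref.~\cite{SM} we take $d=1$, where $\nu_0=1/\pi v_F$. We let $k_F\to\infty$ at fixed $v_F$ and fixed potential, so that $k_F$ plays the role of the band cutoff. Equation (\ref{main}) with $\Delta=|\Omega|/2$ gives
\begin{equation}
\lim_{k_F\to\infty}\lim_{\Omega\to-\infty}A_\Delta=0,\qquad
\lim_{\Omega\to-\infty}\lim_{k_F\to\infty}A_\Delta=-\frac{v_\parallel(0)}{2\pi v_F},
\label{limits}
\end{equation}
where the inner limits may be upper or lower limits. The second value is the sum of Eq.~(\ref{old}) over the two branches. It is now derived with band curvature and backscattering present, and with an error of order $1/|\Omega|$.

Equation (\ref{main}) also shows what happens between the two orders of limits. If $\Omega/E_F$ is held fixed, and $\Delta\ll E_F$ satisfies Eq.~(\ref{window}) with an increasing margin, then
\begin{equation}
\frac{A_\Delta(\Omega)}{\nu_0v_\parallel(0)/2}\longrightarrow
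\begin{cases}-(1+\Omega/E_F)^{d/2-1},&-E_F<\Omega<0,\\[2pt] 0,&\Omega<-E_F .\end{cases}
\end{equation}
For a linear band the missing weight was found at the bottom of the band \cite{SM}. For a parabolic band the same is true in $d=2$. In $d=3$ the weight is recovered gradually over the whole band. In $d=1$ the deficit first grows with depth and is then made up at the band edge. In all cases the deep spectrum is, on the scale $\Delta$, the free one displaced by $-v_\parallel(0)/2$. This is the Hartree-Fock answer, although the width of the individual spectral functions can be much larger than the displacement.

The sum rule survives at finite temperature $T$. Let $\mathcal S$ be the entropy of the Gibbs state. Comparing its free energy with that of the free Fermi sea shows that Eq.~(\ref{energy}) holds with $T\mathcal S/sL^d$ subtracted on the left. The Gibbs variational principle for $\hat K/2$ on the full Fock space gives
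\[
T\mathcal S\le\tfrac12\langle\hat K\rangle+sT\sum_k\ln\big(1+e^{-|\xi_k|/2T}\big).
\]
For $\vv\ge0$ these two inequalities yield $\mathcal K+\mathcal V\le\nu_0u\omega_T/2$, where
\begin{equation}
\omega_T=2\omega_c+\frac{4T}{u\nu_0}\int d\xi\,\nu(\xi)\ln\big(1+e^{-|\xi|/2T}\big).
\end{equation}
Thus Eq.~(\ref{main}) holds with $\omega_c$ replaced by $\omega_T$. For $T\ll E_F$ we have $\omega_T\simeq2\omega_c+4\pi^2T^2/3u$, and the missing weight does not depend on temperature as long as $(1+g)T^2\ll u\Delta$.

In one dimension the positivity of the potential can be relaxed. For this we need to bound the density fluctuations $S_\sigma(q)=\langle\hat\rho^\dagger_{q\sigma}\hat\rho_{q\sigma}\rangle/L$ by the kinetic energy alone. We claim that for $0<\eta<1$, every $Q>0$ and every state, stationary or not,
\begin{equation}
\int_q\Theta(Q-|q|)\,S_\sigma(q)\le\frac{3\nu_0}{1-\eta}\,\mathcal K_\sigma+C_\eta Q^2+o(1).
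\label{fluct}
\end{equation}
Here $C_\eta$ denotes constants that depend only on $\eta$. The term $o(1)$ vanishes for $L\to\infty$, uniformly in $Q$ and in the state. We may assume $Q\ge2\pi/L$, since the sum is empty otherwise.

The first step treats the mean density $\varrho(x)$ of spin $\sigma$ by the method of coherent states \cite{Lieb}. Let $\ell=\eta/Q$, and let $\theta(x)=\sqrt{2/\ell}\cos(\pi x/\ell)$ for $|x|<\ell/2$ and zero otherwise. Denote by $P(x,p)\in[0,1]$ the occupation of the orbital $y\mapsto\theta(y-x)e^{ip(y-x)}$, with $p$ real. Plancherel's formula gives
\[
\int\frac{dp}{2\pi}P(x,p)=(\theta^2*\varrho)(x)\equiv\bar\varrho(x),\qquad
\int\frac{dx\,dp}{2\pi}\,\xi_pP(x,p)=\sum_k\xi_kn_{k\sigma}+\frac{\pi^2N_\sigma}{2m\ell^2}.
\]
At given $\bar\varrho(x)$, the $p$ integral of $\xi_pP$ is smallest when the lowest momenta are filled. Its value is then $\epsilon(\bar\varrho)=\pi^2\bar\varrho^3/6m-E_F\bar\varrho$. With $n_0=k_F/\pi$,
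\begin{equation}
\epsilon(\bar\varrho)-\epsilon(n_0)=\frac{\pi^2}{6m}(\bar\varrho-n_0)^2(\bar\varrho+2n_0)\ge\frac{(\bar\varrho-n_0)^2}{3\nu_0}.
\end{equation}
Moreover $\int_k\xi_kn_k^0=\epsilon(n_0)+o(1)$ and $\nu_0n_0/m=1/\pi^2$. For $|q|\le Q$ the squared Fourier transform of $\theta^2$ is at least $\cos^2(\eta/2)\ge1-\eta$. Parseval's formula therefore yields
\begin{equation}
L^{-2}\sum_{|q|\le Q}|\langle\hat\rho_{q\sigma}\rangle|^2\le\frac{3\nu_0}{1-\eta}\,\mathcal K_\sigma+C_\eta Q^2+o(1).
\label{mean}
\end{equation}

The second step turns fluctuations into mean values by a Gaussian measurement. Let $X$ be the vector of integrals of the spin-$\sigma$ density operator against $\sqrt{2/L}\cos qx$ and $\sqrt{2/L}\sin qx$, for $0<q\le Q$. It has $\mathcal N\le QL/\pi$ commuting components, and the left side of Eq.~(\ref{fluct}) is $\langle|X|^2\rangle/L$. The multiplication operators
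\[
F_Y=(2\pi Q)^{-\mathcal N/4}\exp\big(-|X-Y|^2/4Q\big),\qquad Y\in\mathbb R^{\mathcal N},
\]
satisfy $\int dY\,F_Y^2=1$. For a wave function $\Psi$ the usual localization formula \cite{CFKS} reads
\[
\int dY\,|\partial_j(F_Y\Psi)|^2=|\partial_j\Psi|^2+\frac{|\partial_jX|^2}{4Q}|\Psi|^2 .
\]
Here $|\partial_jX|^2\le\mathcal NQ^2/L$ if particle $j$ has spin $\sigma$, and it vanishes otherwise. On average the measurement thus raises $\mathcal K_\sigma$ by at most $N_\sigma Q^2/8\pi mL$. The outcome $Y$ is $X$ plus independent noise of variance $Q$ per component. Let $\bar X(Y)$ be the mean of $X$ in the normalized state after the measurement. It is the conditional mean, and so it estimates $X$ at least as well in mean square as $Y$ does. Denoting the average over outcomes by $\mathbb E$, we get
\[
\langle|X|^2\rangle\le\mathbb E\,|\bar X(Y)|^2+\mathcal NQ .
\]
Applying Eq.~(\ref{mean}) to the states after the measurement and averaging proves Eq.~(\ref{fluct}).

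A continuous nonincreasing weight $f(|q|)\ge0$ that vanishes at infinity is a superposition of steps. For the spin average $S(q)$ this gives
\begin{equation}
\int_qf(|q|)S(q)\le\frac{3\nu_0f(0)}{1-\eta}\,\mathcal K+2C_\eta\int_0^\infty dQ\,Qf(Q)+o(1).
\label{layer}
\end{equation}
Now assume only that
\begin{equation}
\vv(q)\ge-\gamma\pi v_F\quad\text{for all }q,\qquad\text{with }0\le\gamma<2/3 .
\label{attr}
\end{equation}
The choice $f=\min[\gamma\pi v_F,\,c(1+|q|)^{-3}]$ gives $\mathcal V\ge-3\gamma\mathcal K/[2(1-\eta)]-C$. From here on $C$ denotes constants that depend on $v_F$, $s$ and the potential, but not on $k_F$. For small $\eta$ the coefficient of $\mathcal K$ is less than one in modulus, and Eq.~(\ref{energy}) implies $\mathcal K\le C$ in the ground state. Using Eq.~(\ref{layer}) again, we find $\Phi\le\int_q\|\vv\|^2S\le C$. Equation (\ref{general}) then yields
\begin{equation}
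\Big|A_\Delta(\Omega)+\frac{v_\parallel(0)}{2}\,\nu_\Delta(\Omega)\Big|\le C\left[\frac{|z|^{-1/2}}{\Delta}+\frac1W\Big(1+\frac{4\bar u}{\Delta}\Big)\right].
\end{equation}
Thus Eq.~(\ref{limits}) holds for all potentials obeying Eq.~(\ref{attr}). The TL model is stable up to $\gamma=1$. The value $2/3$ is where, in the Thomas-Fermi approximation, a long-range attraction makes the gas separate into dense and empty regions.

We finally turn to the origin of the frequency axis. In Eq.~(\ref{old}) the free spectrum is aligned with the true chemical potential $\mu$. Aligning it with $\mu$ instead of $\mu_*$ changes $A_\Delta$ by the integral of $\nu_\Delta$ over an interval of length $|\mu-\mu_*|$. We show that this is negligible for $k_F\gg k_c$ under mild conditions on the potential.

Let $r(k_F)$ be the lower limit for $L\to\infty$ of the ground state energy of $\hat H'$ per particle, at fixed $m$ and fixed potential. The energy density of $\hat H$ is $e=e_0+nv_H/2-nu+nr$, where $e_0$ is the free value. Wherever the derivative $\mu=de/dn$ exists,
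\begin{equation}
\mu-\mu_*=r+\frac{k_F}{d}\,r'(k_F).
\label{mu}
\end{equation}
As in the virial theorem, we compress the ground state into the box $L/\lambda$. This gives a trial state for the Fermi momentum $\lambda k_F$, with energy
\begin{equation}
\lambda^2\langle\hat K\rangle+\frac{\lambda^d}{2L^d}\sum_q\langle\hat\rho_q^\dagger\,\vv(\lambda q)\,\hat\rho_q\rangle .
\label{trial}
\end{equation}
For $\vv\ge0$, Eq.~(\ref{energy}) and $n=s\nu_0v_Fk_F/d$ also give $0\le r\le(d/2)\,uk_c/k_F$. There are three useful cases.

(i) Let $\vv\ge0$ be continuously differentiable with $\pm q\cdot\nabla\vv\le\kappa\vv$, as for $\tilde v\propto(1+a^2q^2)^{-p}$. Equation (\ref{trial}) gives $r(\lambda k_F)\le e^{(3+\kappa)|\ln\lambda|}r(k_F)$. Hence $|k_Fr'|\le(3+\kappa)r$, and
\begin{equation}
|\mu-\mu_*|\le(3+\kappa/2)\,u\,k_c/k_F .
\end{equation}

(ii) Let $d=1$, let Eq.~(\ref{attr}) hold, and let $\vv$ be continuously differentiable with $\|q\vv'(q)\|\le c(1+|q|)^{-3}$. This includes the Gaussian. For $1/2\le\lambda\le2$ we have $\|\lambda\vv(\lambda q)-\vv(q)\|\le C|\lambda-1|(1+|q|)^{-3}$. Equations (\ref{layer}) and (\ref{trial}) give $|r|\le C/k_F$ and $r(\lambda k_F)-r(k_F)\le C|\lambda-1|/k_F$, for both signs of $\lambda-1$. Hence $|\mu-\mu_*|\le C/k_F$.

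(iii) Let $\vv\ge0$ be nonincreasing along rays, as for the step and the Gaussian in any dimension. Equation (\ref{trial}) with $\lambda\ge1$ shows that $h=r/k_F^3$ is nonincreasing, and thus differentiable almost everywhere. Equation (\ref{mu}) becomes $\mu-\mu_*=(1+3/d)r+k_F^4h'/d$. Since $\int_{k_0}^{2k_0}|h'|\,dk_F\le h(k_0)$, we obtain the same smallness on average over the density:
\begin{equation}
\frac1{k_0}\int_{k_0}^{2k_0}dk_F\,|\mu-\mu_*|\le11\,u\,k_c/k_0 .
\end{equation}

Some restrictions remain. We have not shown that the limit in Eq.~(\ref{limits}) exists for a sharp cutoff, because two moments cannot exclude oscillations of $A(\Omega)$ on the scale $\omega_c$. The unscreened Coulomb potential is excluded, since its Fourier transform is unbounded. Independent intrabranch and interbranch couplings, which the TL model permits, do not arise from the pair potentials treated here. Within these limits the sum rule needs neither the exact solution nor one dimension, and it determines $v_\parallel(0)$ from the integrated spectrum for Luttinger and Fermi liquids alike.

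\begin{thebibliography}{99}
\bibitem{Tom} S. Tomonaga, Prog. Theor. Phys. {\bf 5}, 544 (1950).
\bibitem{Suz} Y. Suzumura, Prog. Theor. Phys. {\bf 63}, 51 (1980).
\bibitem{SM} K. Sch\"onhammer and V. Meden, {\it Spectral sum rules for the Tomonaga-Luttinger model}, arXiv:cond-mat/9305022.
\bibitem{Voit} J. Voit, Rep. Prog. Phys. {\bf 58}, 977 (1995); arXiv:cond-mat/9510014, Eq.~(3.105).
\bibitem{IN} G.-L. Ingold and Yu. V. Nazarov, in {\it Single Charge Tunneling}, edited by H. Grabert and M. H. Devoret (Plenum, New York, 1992), p.~21.
\bibitem{SCK} M. Sassetti, G. Cuniberti, and B. Kramer, Solid State Commun. {\bf 101}, 915 (1997); G. Cuniberti, M. Sassetti, and B. Kramer, arXiv:cond-mat/9701121.
\bibitem{BK} T. Busche and P. Kopietz, arXiv:cond-mat/9911479.
\bibitem{KPKG} M. Khodas, M. Pustilnik, A. Kamenev, and L. I. Glazman, arXiv:cond-mat/0702505; A. Imambekov and L. I. Glazman, arXiv:0806.4779.
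\bibitem{HPR} C. Hainzl, M. Porta, and F. Rexze, Commun. Math. Phys. {\bf 374}, 485 (2020).
\bibitem{BPSS} N. Benedikter, M. Porta, B. Schlein, and R. Seiringer, arXiv:2106.13185.
\bibitem{BLPS} N. Benedikter, S. Lill, M. Porta, and B. Schlein, arXiv:2610.25262.
\bibitem{VZN} M. Vogt, R. Zimmermann, and R. J. Needs, Phys. Rev. B {\bf 69}, 045113 (2004).
\bibitem{LS} A. Laptev and Yu. Safarov, J. Funct. Anal. {\bf 138}, 544 (1996).
\bibitem{Lieb} E. H. Lieb, Rev. Mod. Phys. {\bf 53}, 603 (1981). For related bounds on the mean density in $d\ge2$ see R. L. Frank, M. Lewin, E. H. Lieb, and R. Seiringer, arXiv:1102.1414.
\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, {\it Schr\"odinger Operators} (Springer, Berlin, 1987), Chap.~3.
\end{thebibliography}
\end{document}
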